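\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Parking functions for trees and mappings: a short proof]
{Counting parking functions for trees and mappings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the exact and asymptotic formul{\ae} of
Lackner and Panholzer for the total numbers $F_{n,m}$ and $M_{n,m}$ of parking
functions with $m$ drivers on rooted labelled trees and on mappings of size $n$.
Erasing the edges that no driver uses leaves a forest of free nodes and prime
parking functions, and the erased edges can be put back arbitrarily. Hence, for
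all $0 \le m \le n$, the number $M_{n,m}$ is an explicit multiple of
$[z^{m}] e^{nP(z)}$, where $P'(z)$ is the generating function of the Catalan
numbers. The same observation proves $M_{n,m} = nF_{n,m}$ bijectively. The
asymptotic behaviour below, at and above the phase change $m = \frac{n}{2}$ then
follows from one elementary inequality and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Parking functions go back to the work of Konheim and Weiss~\cite{KW} on hashing,
where drivers look for a free space along a one-way street. Lackner (then Bruner)
and Panholzer~\cite{LP} replaced the street by a rooted tree or by the digraph of
a mapping.

Both settings are covered by the following description. A \emph{road net} is a
finite digraph, possibly with loops, in which every node has out-degree at most
one. Examples are rooted trees and forests, with edges oriented towards the
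roots, and mappings $f : [n] \to [n]$, where $[n] = \{1,\dots,n\}$, with edges
$i \to f(i)$. Given a sequence $s = (s_{1},\dots,s_{m})$ of nodes, the drivers
$1,\dots,m$ arrive in this order. Driver $k$ starts at his preferred node
$s_{k}$, follows the edges, and parks at the first free node he meets, which may
be $s_{k}$ itself. If every driver parks, $s$ is a \emph{parking function} for
the road net. For $n \ge 1$ and $0 \le m \le n$ let
\begin{align*}
F_{n,m} &= |\{(T,s) : \text{$T$ a rooted tree on $[n]$, $s \in [n]^{m}$ a parking function for $T$}\}|,\\
M_{n,m} &= |\{(f,s) : \text{$f$ a mapping on $[n]$, $s \in [n]^{m}$ a parking function for $f$}\}|.
\end{align*}
The main result of~\cite{LP} determines these numbers. It consists of the
relation $M_{n,m} = nF_{n,m}$, realized by a bijection that fixes $s$, of an
exact formula, and of asymptotic equivalents that show a phase change at
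$m = \frac{n}{2}$ \cite[Theorems 4.4, 4.5, 4.7 and 4.10]{LP}. We prove all of
these statements here, in the same ranges of $m$.

The original proof solves two ordinary differential equations for the case $m=n$
and two partial differential equations for the general case, and then carries out
three saddle point analyses. Several other approaches have been found since.
Goldschmidt and Przykucki~\cite{GP} obtained the limiting probability that all
drivers park from local weak convergence; their method does not give the exact
formula or the finer asymptotics for $m \ge \frac{n}{2}$. Panholzer~\cite{Pan}
avoided the partial differential equations by relating the general case to the
case $m=n$, which is again solved through a non-linear differential equation.
Contat and Curien~\cite{CC} coupled the parking process with a frozen version of
the Erd\H{o}s--R\'enyi process. They deduced that the probability that all
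drivers park, multiplied by $1-\frac{m}{n}$, is the probability that a random
multigraph with $n$ nodes and $m$ edges is acyclic. They then recovered the
counting results of~\cite{LP} from the enumeration of unrooted forests by
R\'enyi~\cite{Ren} and Britikov~\cite{Bri}.

Closest to our argument is the work of King and Yan~\cite{KY}. They introduced
prime tree parking functions and showed that there are $(2k-2)!$ of size $k$,
once as a consequence of~\cite{LP} and once by a bijection based on removing the
last driver. We argue in the opposite direction. Their last-driver decomposition
gives the quadratic equation of the Catalan numbers at once, and we pass from
prime parking functions to $M_{n,m}$ by a single application of the exponential
formula. This step works because, in a mapping, the end points of the unused
edges are entirely unconstrained. It treats $m<n$ and $m=n$ alike, and it needs
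no coupling, no enumeration of forests and no tree function. Not even the
invariance of parking functions under reordering the drivers is used.

In Section~\ref{sec:basic} we describe the forest of used edges and the ways of
completing it. Section~\ref{sec:total} contains the bijection and the exact
formula. In Section~\ref{sec:asymp} we derive the asymptotic results. The
analytic tools there are standard~\cite{FS}, but we arrange them so that one
bound, valid on whole circles, replaces the splitting of contours and the tail
estimates in all three regions. Section~\ref{sec:conclusion} closes with two
remarks on further questions.

\section{Basic properties of the used edges\label{sec:basic}}

Let $s$ be a parking function for a road net $G$. An edge is \emph{used} if some
driver travels along it. The \emph{skeleton} of $(G,s)$ consists of all nodes of
$G$ and the used edges. We write $G \supseteq U$ if the road nets $G$ and $U$
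have the same nodes and every edge of $U$ belongs to $G$.

Following~\cite{KY}, a parking function $(T,s)$ is \emph{prime} of size $k$ if
$T$ is a rooted tree with $k$ nodes, there are $k$ drivers, and every edge is
used. Here the nodes and the drivers may be labelled by any two sets of $k$
positive integers, the drivers arriving in increasing order.

\subsection{Erasing the unused edges}

The freedom to redirect unused edges is already exploited in the bijection
of~\cite{LP}. For trees, part (b) of the next lemma is the decomposition into
``strong components'' of \cite[Section~1.1]{CC}; see also~\cite{KY}.

\begin{lemma}\label{lem:skeleton}
Let $s$ be a parking function for a road net $G$, with skeleton $U$.
\begin{itemize}
\item[(a)] In every road net $G' \supseteq U$ the drivers take the same paths as
in $G$. In particular, $s$ is a parking function for $G'$ with skeleton $U$.
\item[(b)] $U$ is a rooted forest. Each of its trees either is a single node that
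stays free, or forms a prime parking function together with the drivers who start
in it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the earlier drivers take the same paths in $G$ and $G'$, then the next
driver finds the same nodes occupied. All edges of his path in $G$ are present in
$G'$, so he takes the same path too.

(b) Suppose that $U$ contains a cycle. All its nodes become occupied; let $v$ be
the last one to be filled. A driver who leaves $v$ finds the whole cycle occupied
and never parks, a contradiction. Thus $U$ is a rooted forest.

A node that stays free is never visited, so it is isolated in $U$. Every other
tree of $U$ is completely occupied. No driver enters or leaves it, so it is
filled by exactly the drivers who start in it, and they use all its edges.
\end{proof}

\subsection{Completing a forest}

The following lemma is Joyal's proof~\cite{Joy} of Cayley's formula, with the
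trees of a forest in place of single nodes. The resulting number $n^{k-1}$ of
trees $T \supseteq U$ is well known, see~\cite{Pit}.

\begin{lemma}\label{lem:joyal}
Let $U$ be a rooted forest on $[n]$ with $k$ trees. There are $n^{k}$ mappings
$f \supseteq U$, and they are in bijection with the pairs $(T,x)$, where
$T \supseteq U$ is a rooted tree and $x \in [n]$.
\end{lemma}

\begin{proof}
A mapping $f \supseteq U$ is a free choice of images for the $k$ roots of $U$.

Given $(T,x)$, write the path from $x$ to the root of $T$ as
\begin{equation}\label{eqn:path}
x = x_{1} \leadsto v_{1} \to x_{2} \leadsto v_{2} \to \cdots \to x_{j} \leadsto v_{j},
\end{equation}
where $v_{i}$ is the root of the tree of $U$ containing $x_{i}$. Let
$u_{1} < \dots < u_{j}$ be the nodes $v_{1},\dots,v_{j}$ in increasing order.
Exchanging the $j-1$ edges $v_{i} \to x_{i+1}$ for the $j$ edges
$u_{i} \to x_{i}$ gives a mapping $f \supseteq U$. In $f$ every node leads to
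some $u_{i}$, and the next root of $U$ after $u_{i}$ is $v_{i}$. Since
$u_{i} \mapsto v_{i}$ is a permutation, the $u_{i}$ are exactly the roots of $U$
that lie on cycles of $f$.

Conversely, given any mapping $f \supseteq U$, let $u_{1} < \dots < u_{j}$ be the
roots of $U$ on its cycles; every cycle contains one. Put $x_{i} = f(u_{i})$ and
define $v_{i}$ as above. The $v_{i}$ are a rearrangement of the $u_{i}$. After
the opposite exchange of edges every node leads to $v_{j}$, so we get a rooted
tree $T \supseteq U$ containing the path~\eqref{eqn:path}. The two constructions
are inverse to each other.
\end{proof}

\section{Total number of parking functions\label{sec:total}}

\subsection{Bijective relation between trees and mappings}

\begin{theorem}\label{thm:bijection}
Let $n \ge 1$, $0 \le m \le n$ and $s \in [n]^{m}$. The pairs $(T,x)$, where
$x \in [n]$ and $T$ is a rooted tree on $[n]$ for which $s$ is a parking
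function, are in bijection with the mappings on $[n]$ for which $s$ is a parking
function. The bijection preserves the path of every driver. In particular,
\begin{equation*}
M_{n,m} = n \cdot F_{n,m}.
\end{equation*}
\end{theorem}

\begin{proof}
Sort the trees and the mappings by their skeleton $U$. By
Lemma~\ref{lem:skeleton}, any $U$ that occurs is a rooted forest, and the trees
and mappings with this skeleton are precisely those that contain it. Now apply
Lemma~\ref{lem:joyal} to each $U$.
\end{proof}

\subsection{Prime parking functions}

Let $P_{k}$ be the number of prime parking functions with node set $[k]$ and
driver set $[k]$, and let
\begin{equation*}
P(z) = \sum_{k \ge 1} P_{k} \frac{z^{k}}{(k!)^{2}}.
\end{equation*}
There are $\binom{k}{k_{1},\dots,k_{j}}^{2}$ ways to share out $k$ nodes and $k$
drivers among $j$ structures of sizes $k_{1},\dots,k_{j}$. Thus the usual rules
for labelled structures hold with the normalization $(k!)^{2}$: the series
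$P(z)^{j}$ counts sequences of $j$ prime parking functions, and $P(z)^{j}/j!$
counts sets of them. The series $Q(z) = zP'(z)$ counts prime parking functions
with a marked node.

The next result is due to King and Yan. The proof is their last-driver
decomposition \cite[Section~4.2]{KY}, read as an equation for $Q(z)$.

\begin{prop}\label{prop:prime}
We have $Q(z)(1-Q(z)) = z$. Consequently, for $w$ near $0$,
\begin{equation}\label{eqn:Pw}
P\bigl(w(1-w)\bigr) = 2w + \log(1-w).
\end{equation}
\end{prop}

\begin{proof}
Let $(T,s)$ be prime of size $k+1$. No driver leaves the node at which the last
driver parks, so this node is the root of $T$. By Lemma~\ref{lem:skeleton}(b),
the skeleton for the first $k$ drivers consists of the isolated root and
$j \ge 0$ prime parking functions. The last driver must use the $j$ edges of $T$
that leave their roots. Hence he passes through all $j$ of them, one after the
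other. List them in this order, and mark in each the first node that he visits.

Conversely, choose a root label in $[k+1]$ and a sequence of $j \ge 0$ marked
prime parking functions sharing the other $k$ nodes and the drivers $1,\dots,k$.
Join the root of each to the marked node of the next, and the root of the last to
the chosen root. Let driver $k+1$ start at the first marked node, or at the root
if $j=0$. He uses all new edges and parks at the root, so the result is prime.
This inverts the decomposition, and therefore
\begin{equation*}
P_{k+1} = (k+1) \, (k!)^{2} \, [z^{k}] \sum_{j \ge 0} Q(z)^{j},
\qquad \text{that is,} \qquad P'(z) = \frac{1}{1-Q(z)}.
\end{equation*}
Multiplying by $z$ gives $Q(1-Q) = z$. As $Q(0)=0$, the series $Q$ is the inverse
function of $w \mapsto w(1-w)$ near $0$. Hence both sides of~\eqref{eqn:Pw} have
derivative $\frac{1-2w}{1-w}$, and both vanish at $w=0$.
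\end{proof}

\subsection{Tree and mapping parking functions}

As usual, $\binom{a}{k} = a(a-1)\cdots(a-k+1)/k!$ also for negative $a$.

\begin{theorem}\label{thm:exact}
For $n \ge 1$ and $0 \le m \le n$,
\begin{align}
M_{n,m} = n \cdot F_{n,m}
&= \frac{n! \, m! \, n^{n-m}}{(n-m)!} \, [z^{m}] e^{nP(z)} \label{eqn:main}\\
&= \frac{(n-1)! \, m! \, n^{n-m}}{(n-m)!}
\sum_{j=0}^{m} \binom{2m-n-j}{m-j} \frac{(2n)^{j}(n-j)}{j!}. \label{eqn:sum}
\end{align}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:skeleton}, the following choices produce the pairs $(f,s)$
counted by $M_{n,m}$, each exactly once. Choose the $m$ occupied nodes. Choose a
set of prime parking functions, say $j$ of them, sharing these nodes and the $m$
drivers. Finally, choose arbitrary images under $f$ for their $j$ roots and for
the $n-m$ free nodes. Thus
\begin{equation*}
M_{n,m} = \binom{n}{m} \sum_{j \ge 0} n^{n-m+j} \, (m!)^{2} \, [z^{m}] \frac{P(z)^{j}}{j!},
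\end{equation*}
which together with Theorem~\ref{thm:bijection} is~\eqref{eqn:main}.

Put $A_{n,m} = [z^{m}] e^{nP(z)}$. We substitute $z = w(1-w)$,
$dz = (1-2w)\,dw$ in Cauchy's formula and use~\eqref{eqn:Pw}:
\begin{equation}\label{eqn:A}
A_{n,m} = \frac{1}{2\pi i} \oint \frac{e^{nP(z)}}{z^{m+1}} \, dz
= [w^{m}] \, (1-2w) \, e^{2nw} (1-w)^{n-m-1}.
\end{equation}
Now~\eqref{eqn:sum} follows from
\begin{equation*}
[w^{j}] (1-2w)e^{2nw} = \frac{(2n)^{j}(n-j)}{n \cdot j!}, \qquad
[w^{m-j}] (1-w)^{n-m-1} = \binom{2m-n-j}{m-j}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
By Proposition~\ref{prop:prime},
$P(z) = \sum_{k \ge 1} \binom{2k-2}{k-1} z^{k}/k^{2}$, so~\eqref{eqn:main} is
free of cancellations. For instance, it gives $M_{n,2} = n^{n+2}-n^{n}$, and
indeed two drivers fail only if both start at the same fixed point. For trees and
$m=n$, formula~\eqref{eqn:main} is equivalent by Lagrange inversion to the
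equation $F(z) = P(ze^{F(z)})$ of \cite[Section~3]{KY}, where
$F(z) = \sum_{n \ge 1} F_{n,n} z^{n}/(n!)^{2}$.
\end{remark}

\section{Asymptotic considerations\label{sec:asymp}}

We write $\rho = \frac{m}{n}$ for the load factor. By
Theorem~\ref{thm:bijection} it is enough to state the results for mappings.

\begin{theorem}\label{thm:asymp}
Fix $\delta > 0$. As $n \to \infty$, uniformly in $m$ within each range,
\begin{equation*}
M_{n,m} \sim
\begin{cases}
\dfrac{n^{n+m+\frac{1}{2}} \sqrt{n-2m}}{n-m},
 & \text{for $0 \le m \le (\frac{1}{2}-\delta)n$},\\[3mm]
\sqrt{\dfrac{2}{\pi}} \; 3^{\frac{1}{6}} \, \Gamma(\tfrac{2}{3}) \, n^{\frac{3n}{2}-\frac{1}{6}},
 & \text{for $m = \frac{n}{2}$},\\[3mm]
\dfrac{m!}{(n-m)!} \cdot \dfrac{n^{2n-m+\frac{3}{2}} \, 2^{2m-n+1}}{(2m-n)^{\frac{5}{2}}},
 & \text{for $(\frac{1}{2}+\delta)n \le m \le n$}.
\end{cases}
\end{equation*}
\end{theorem}

Stirling's formula translates this into a statement about the probability
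$p_{n,m} = M_{n,m}/n^{n+m} = F_{n,m}/n^{n+m-1}$ that all drivers park.

\begin{coroll}
For fixed $0 < \rho < 1$, $m = \rho n$ and $n \to \infty$,
\begin{equation*}
p_{n,m} \sim
\begin{cases}
\frac{\sqrt{1-2\rho}}{1-\rho}, & \text{for $\rho < \frac{1}{2}$},\\[2mm]
\sqrt{2/\pi} \; 3^{1/6} \, \Gamma(\frac{2}{3}) \, n^{-1/6}, & \text{for $\rho = \frac{1}{2}$},\\[2mm]
\frac{2}{n} \sqrt{\frac{\rho}{(1-\rho)(2\rho-1)^{5}}}
\left( \frac{(2/e)^{2\rho-1} \rho^{\rho}}{(1-\rho)^{1-\rho}} \right)^{n},
& \text{for $\rho > \frac{1}{2}$}.
\end{cases}
\end{equation*}
\end{coroll}

The rest of this section proves Theorem~\ref{thm:asymp}. For the uniformity it
suffices to consider an arbitrary sequence of pairs $(n,m)$ in the given range,
with $n \to \infty$. Passing to subsequences, we may assume that $m$ is constant
or tends to infinity. For constant $m$ the claim reads $M_{n,m} \sim n^{n+m}$,
and it holds because every sequence of distinct nodes is a parking function. So
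let $m \to \infty$.

\subsection{One estimate for all regions}

Formula~\eqref{eqn:A} is also the starting point of the asymptotic analysis
in~\cite{LP}. Put
\begin{equation*}
\Phi(w) = \frac{e^{2nw}(1-w)^{n-m}}{w^{m}}, \qquad
g_{1}(w) = \frac{1-2w}{1-w}, \qquad
g_{2}(w) = \frac{nw}{(m-nw)^{2}}.
\end{equation*}
For $g = g_{1}$ and $0<r<1$, Cauchy's formula turns~\eqref{eqn:A} into
\begin{equation}\label{eqn:integral}
A_{n,m} = \frac{1}{2\pi} \int_{-\pi}^{\pi} g(w) \Phi(w) \, d\theta,
\qquad w = re^{i\theta}.
\end{equation}
Logarithmic differentiation gives
\begin{equation}\label{eqn:derivative}
w\Phi'(w) = (nw-m) \, g_{1}(w) \, \Phi(w).
\end{equation}
If $r < \rho$, we can therefore integrate by parts on the circle $|w|=r$:
\begin{equation*}
\oint g_{1}(w)\Phi(w) \frac{dw}{w} = \oint \frac{\Phi'(w)}{nw-m} \, dw
= \oint g_{2}(w)\Phi(w) \frac{dw}{w}.
\end{equation*}
So for $r<\rho$ formula~\eqref{eqn:integral} also holds with $g = g_{2}$. Unlike
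$g_{1}$, this function does not vanish at $\frac{1}{2}$, which will allow us to
treat the regions $\rho<\frac{1}{2}$ and $\rho>\frac{1}{2}$ together.

The inequality $1+y \le e^{y}$, which enters the tail estimate of~\cite{LP} for
$\rho<\frac{1}{2}$, controls $\Phi$ on the whole circle in every region.

\begin{lemma}\label{lem:bound}
Let $0 < r \le \frac{1}{2}$ and $b = 2nr - \frac{(n-m)r}{(1-r)^{2}}$. If
$b \ge 0$, then
\begin{equation*}
|\Phi(re^{i\theta})| \le \Phi(r) \, e^{-b\theta^{2}/5}, \quad \text{for $|\theta| \le \pi$}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $w = re^{i\theta}$ and
$u = 1-\cos\theta \ge 2\theta^{2}/\pi^{2} \ge \theta^{2}/5$. Then
$|e^{2nw}| = e^{2nr}e^{-2nru}$ and
$|1-w|^{2} = (1-r)^{2} + 2ru \le (1-r)^{2} e^{2ru/(1-r)^{2}}$.
Hence $|\Phi(w)| \le \Phi(r)e^{-bu}$.
\end{proof}

\subsection{The regions $\rho \le \frac{1}{2}-\delta$ and $\rho \ge \frac{1}{2}+\delta$}

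We apply~\eqref{eqn:integral} with
\begin{alignat*}{4}
r &= \rho, \qquad & g &= g_{1}, \qquad & b &= \tfrac{m(n-2m)}{n-m}, \qquad
&& \text{for $\rho \le \tfrac{1}{2}-\delta$},\\
r &= \tfrac{1}{2}, & g &= g_{2}, & b &= 2m-n,
&& \text{for $\rho \ge \tfrac{1}{2}+\delta$},
\end{alignat*}
where $b$ is the quantity of Lemma~\ref{lem:bound}. In both cases
$b \ge 2\delta nr \to \infty$.

The function $\theta \mapsto \log \Phi(re^{i\theta})$ has first derivative $0$ at
$\theta = 0$ by~\eqref{eqn:derivative}, and its second derivative there is $-b$.
Its third derivative has modulus
$\bigl|2nw - (n-m)\frac{w(1+w)}{(1-w)^{3}}\bigr| \le 14nr$ for all $\theta$.
Furthermore, $|g'(w)|/g(r)$ is bounded on $|w| \le r$ in terms of $\delta$ alone,
since
\begin{equation*}
g_{1}'(w) = \frac{-1}{(1-w)^{2}}, \quad g_{1}(\rho) \ge 2\delta,
\qquad \text{and} \qquad
ng_{2}'(w) = \frac{\rho+w}{(\rho-w)^{3}}, \quad ng_{2}(\tfrac{1}{2}) \ge 2,
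\end{equation*}
in the respective cases. Thus $g(re^{i\theta})/g(r) = 1+\mathcal{O}(|\theta|)$.

Now put $\theta = t/\sqrt{b}$. As $nr/b^{3/2} \to 0$, the ratio
$g(w)\Phi(w)/(g(r)\Phi(r))$ tends to $e^{-t^{2}/2}$ for every fixed $t$. By
Lemma~\ref{lem:bound} it is $\mathcal{O}(e^{-t^{2}/5})$ on the whole range of
integration. Dominated convergence yields
\begin{equation}\label{eqn:gauss}
A_{n,m} \sim \frac{g(r)\,\Phi(r)}{\sqrt{2\pi b}}.
\end{equation}
It remains to insert this into~\eqref{eqn:main}. For
$\rho \le \frac{1}{2}-\delta$, Stirling's formula gives
\begin{equation*}
\frac{n! \, m! \, n^{n-m}}{(n-m)!} \, \Phi(\rho) \sim n^{n+m} \sqrt{\frac{2\pi nm}{n-m}},
\end{equation*}
and with $g_{1}(\rho) = \frac{n-2m}{n-m}$ we obtain the first line of
Theorem~\ref{thm:asymp}. For $\rho \ge \frac{1}{2}+\delta$ we have
$\Phi(\frac{1}{2}) = e^{n}2^{2m-n}$ and $g_{2}(\frac{1}{2}) = 2n/(2m-n)^{2}$, so
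that~\eqref{eqn:gauss} reads
\begin{equation*}
A_{n,m} \sim \frac{n \, e^{n} \, 2^{2m-n+1}}{\sqrt{2\pi} \, (2m-n)^{\frac{5}{2}}}.
\end{equation*}
Together with $n! \, e^{n} \sim \sqrt{2\pi} \, n^{n+\frac{1}{2}}$ this gives the
third line.

\subsection{The case $\rho = \frac{1}{2}$}

Let $\varepsilon = n^{-1/3}$. We apply~\eqref{eqn:integral} with $g = g_{1}$,
$r = \frac{1-\varepsilon}{2}$ and $\theta = -\varepsilon t$. Here
$b = 2nr\bigl(1-(1+\varepsilon)^{-2}\bigr) \sim 2\varepsilon^{-2}$. The variable
\begin{equation*}
x = 1-2w = 1-(1-\varepsilon)e^{-i\varepsilon t}
\end{equation*}
satisfies $|x| \le \varepsilon(1+|t|)$, and $x/\varepsilon \to \zeta = 1+it$ for
fixed $t$. Therefore $g_{1}(w)/\varepsilon \to 2\zeta$ and
\begin{equation*}
e^{-n}\Phi(w) = e^{-nx} \left(\frac{1+x}{1-x}\right)^{n/2}
= \exp\left(\frac{nx^{3}}{3} + \mathcal{O}(n|x|^{5})\right) \to e^{\zeta^{3}/3}.
\end{equation*}
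In particular $e^{-n}\Phi(r)$ is bounded. By Lemma~\ref{lem:bound} and
$|g_{1}(w)| \le 2|x|$, the product $\varepsilon^{-1}e^{-n}g_{1}(w)\Phi(w)$ is
$\mathcal{O}\bigl((1+|t|)e^{-t^{2}/5}\bigr)$ on the whole range of integration,
for large $n$. Dominated convergence gives
\begin{equation*}
\frac{A_{n,m}}{\varepsilon^{2}e^{n}} \to
\frac{1}{\pi i} \int_{1-i\infty}^{1+i\infty} \zeta \, e^{\zeta^{3}/3} \, d\zeta.
\end{equation*}
To evaluate this classical Airy integral we move the path to the rays
$\arg \zeta = \pm\frac{\pi}{3}$. This is allowed because
$\operatorname{Re} \zeta^{3} \le -\frac{8}{3}R^{2}$ on the connecting segments
$\zeta = a \pm iR$, $1 \le a \le R/\sqrt{3}$. The limit thus equals
\begin{equation*}
\frac{e^{2\pi i/3}-e^{-2\pi i/3}}{\pi i} \int_{0}^{\infty} y \, e^{-y^{3}/3} \, dy
= \frac{3^{\frac{1}{6}} \, \Gamma(\frac{2}{3})}{\pi}.
\end{equation*}
Since $M_{n,m} = n! \, n^{n/2} A_{n,m}$ by~\eqref{eqn:main}, Stirling's formula
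gives the second line of Theorem~\ref{thm:asymp} and completes its proof. \qed

\section{Conclusion\label{sec:conclusion}}

The enumeration of tree and mapping parking functions rests on two facts. The
skeleton of a parking function is a set of prime parking functions and free
nodes, and a prime parking function without its root and its last driver is a
sequence of marked prime parking functions. We end with two directions in which
this description may be of further use.

\begin{enumerate}
\item The total driving distance is additive over the trees of the skeleton.
Hence~\eqref{eqn:main} remains true if this parameter is marked by a second
variable in $M_{n,m}$, $F_{n,m}$ and $P(z)$. Its study, proposed in~\cite{LP},
thus reduces to the prime case.

\item For the other tree families of~\cite{Pan}, and for increasing trees, the
unused edges can no longer be reattached freely. It would be interesting to know
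for which families the completions of a skeleton can still be counted simply
enough to give an analogue of~\eqref{eqn:main}.
\end{enumerate}

\begin{thebibliography}{11}

\bibitem{Bri}
V.~E. Britikov.
\newblock Asymptotic number of forests from unrooted trees.
\newblock {\em Mathematical Notes}, 43:387--394, 1988.

\bibitem{LP}
M.-L. Bruner and A.~Panholzer.
\newblock Parking functions for trees and mappings.
\newblock arXiv:1504.04972, 2015. Published as: M.-L. Lackner and A.~Panholzer,
Parking functions for mappings, {\em Journal of Combinatorial Theory, Series A},
142:1--28, 2016. Theorem numbers refer to the arXiv version.

\bibitem{CC}
A.~Contat and N.~Curien.
\newblock Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi.
\newblock {\em The Annals of Probability}, 51:1993--2055, 2023.
Section numbers refer to arXiv:2107.02116.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic combinatorics}.
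\newblock Cambridge University Press, 2009.

\bibitem{GP}
C.~Goldschmidt and M.~Przykucki.
\newblock Parking on a random tree.
\newblock {\em Combinatorics, Probability and Computing}, 28:23--45, 2019.

\bibitem{Joy}
A.~Joyal.
\newblock Une th\'eorie combinatoire des s\'eries formelles.
\newblock {\em Advances in Mathematics}, 42:1--82, 1981.

\bibitem{KY}
W.~King and C.~H. Yan.
\newblock Prime parking functions on rooted trees.
\newblock {\em Journal of Combinatorial Theory, Series A}, 168:1--25, 2019.
Section numbers refer to arXiv:1804.01616.

\bibitem{KW}
A.~G. Konheim and B.~Weiss.
\newblock An occupancy discipline and applications.
\newblock {\em SIAM Journal on Applied Mathematics}, 14:1266--1274, 1966.

\bibitem{Pan}
A.~Panholzer.
\newblock Parking function varieties for combinatorial tree models.
\newblock arXiv:2007.14676, 2020.

\bibitem{Pit}
J.~Pitman.
\newblock Coalescent random forests.
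\newblock {\em Journal of Combinatorial Theory, Series A}, 85:165--193, 1999.

\bibitem{Ren}
A.~R\'enyi.
\newblock Some remarks on the theory of trees.
\newblock {\em Publications of the Mathematical Institute of the Hungarian
Academy of Sciences}, 4:73--85, 1959.

\end{thebibliography}

\end{document}
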